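\documentclass[prl,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\begin{document}

\title{Reentrant spin polarization of the electron gas without a Bloch transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartree-Fock theory predicts that an electron gas can lose and then regain its spin polarization when the density $n$ and the Zeeman field are lowered together as $B\sim n^p$, provided that $p>p_c=2/d$ and that the gas has a zero-field Bloch transition. No such transition is known to exist in the exact theory. We treat the many-body Coulomb Hamiltonian without approximation and show that in two dimensions (2D) this hypothesis can be dropped. In 2D and 3D, the saturation splitting is at most a constant times the Fermi energy at every density, and it approaches the Fermi energy at high density. In 2D, the ground state energies of all spin polarizations agree to within $O(r_s^{-5/2})$ per electron, which is far below the Fermi energy at low density. Hence, for $1<p<5/4$ and a weak prefactor, the infinite 2D gas passes from full polarization to nearly zero polarization and back, with a minority fraction $O(n^{5/4-p})$ as $n\to0$. In a fixed, large commensurate cell with an odd number of electrons, the return to full polarization is exact and occurs for every $p>1$. The low-density results use the recently constructed Fourier bounds for the triangular lattice.
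\end{abstract}
\maketitle

\textit{Introduction -} Bloch observed in 1929 that exchange favors parallel spins and that, in the Hartree-Fock approximation, it overcomes the kinetic energy once an electron gas is sufficiently dilute \cite{Bloch}. Correlations work against this mechanism, and its fate in the exact theory has never been settled by a proof. Quantum Monte Carlo calculations find no stable fully polarized fluid in either 2D \cite{DN} or 3D \cite{AD}. Ferromagnetism is expected deep in the 2D Wigner crystal, where it depends on a competition between exponentially small ring exchanges \cite{Roger,BCC}.

An experiment on composite fermions \cite{Hossain} led Vu and Das Sarma \cite{VDS} to ask what happens when field and density are lowered together, $B\sim n^p$. Within Hartree-Fock theory they found a reentrant sequence of fully, partially and again fully polarized states, with threshold exponent $p_c=2/d$. They argued by scaling that the sequence survives in any theory with a zero-field Bloch transition. The saturation field has also been computed in the random phase approximation \cite{ZDS}. Two questions remain. Does the exact saturation field scale as assumed? And does reentrance need a Bloch transition at all?

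The second question concerns very small energies. For a fixed number of electrons, statistics is known to drop out of the leading strong-coupling energy \cite{CFK,Lewin}, and exponentially small spin effects have been found for two electrons on a line \cite{Grossi}. Here we need more than the leading order, and we need it uniformly in the particle number. The Coulomb energy per electron is of order $r_s^{-1}$ and the zero-point energy is of order $r_s^{-3/2}$. For $p>p_c$ the Zeeman energy eventually falls below even the Fermi energy, which is of order $r_s^{-2}$.

We answer the first question in 2D and 3D, and the second in 2D. The main step is an inequality saying that Fermi statistics costs at most a constant times the Fermi energy \emph{per crystal defect}, with one further unit for the whole sample. The defect fraction is $O(r_s^{-1/2})$, so a Zeeman splitting much larger than $r_s^{-5/2}$ polarizes almost every electron, whatever the zero-field magnetic order may be. To our knowledge, neither this bound nor reentrance has previously been established for the many-body Hamiltonian. The low-density proofs rely on the computer-assisted construction of Refs.~\cite{OAI1,OAI2}, stated precisely below. The other results do not.

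\textit{Theory -} We measure length in units of $n^{-1/d}$ and energy in units of $\hbar^2n^{2/d}/m_e$. We place $N=m^d$ electrons on the torus $\mathbb T=\mathbb R^d/m\Lambda$, where $\Lambda$ is the triangular lattice of unit density in 2D and $\mathbb Z^3$ in 3D. Up to a constant, the jellium Hamiltonian is
\begin{equation}
H=-\frac12\sum_i\nabla_i^2+gU,\qquad U=\sum_{i<j}v(x_i-x_j),\qquad v(x)=\frac1N\sum_{k\ne0}\hat v(k)e^{ik\cdot x}.
\end{equation}
Here $\hat v=2\pi/|k|$ and $g=\sqrt\pi\,r_s$ in 2D, while $\hat v=4\pi/k^2$ and $g=(4\pi/3)^{1/3}r_s$ in 3D. The energy unit is $g^{-2}$ Hartree. Distances are taken on the torus, and $m$ is always larger than a fixed $m_0$. Positive constants $C,c$ may change from line to line and do not depend on $g$ or $m$.

Let $E_M$ be the lowest energy with $M$ down spins. In a Zeeman splitting $h>0$, a ground state minimizes $E_M+hM$ and has magnetization $\xi=1-2M/N$. It is fully polarized above, and not below, the saturation splitting
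\begin{equation}
h_s=\max_{M\ge1}\,(E_0-E_M)/M .
\end{equation}
For the infinite free gas this equals $h_0=k_F^2/2$, where $k_F$ is the Fermi momentum of the polarized gas. We write $\xi_0(h)$ for the free magnetization, which is $\min(1,h/h_0)$ in 2D. The path $B\sim n^p$ becomes
\begin{equation}
h=a\,g^{-\nu},\qquad \nu=dp-2, \label{path}
\end{equation}
with a prefactor $a>0$. Let $E_B$ be the bosonic ground state energy, which is the lowest eigenvalue of $H$ with no symmetry imposed. Then $E_B\le E_M$ for every $M$.

\medskip\noindent\textbf{Theorem 1} (2D and 3D).
(a) $h_s\le C$ for every $g>0$.
(b) For every $\epsilon>0$, $|h_s-h_0|\le\epsilon$ whenever $g\le g_\epsilon$ and $m\ge m_\epsilon$. Moreover, $|\xi-\xi_0(h)|\le C\sqrt g+o(1)$ as $m\to\infty$.

\medskip\noindent\textbf{Theorem 2} (2D).
(a) For $g\ge1$,
\begin{equation}
0\le E_0-E_B\le C\,(1+Ng^{-1/2}). \label{main}
\end{equation}
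(b) For each fixed odd $m$ and all large $g$, $E_0-E_B\le C_me^{-c_m\sqrt g}$.

\medskip\noindent\textbf{Theorem 3} (reentrance). Follow the path (\ref{path}) with $p>2/d$. Put $g_1=(a/h_0)^{1/\nu}$ and fix $0<\epsilon<1$. For sufficiently small $a$, and then sufficiently large $m$, the following hold.

(i) In 2D and 3D, $\xi=1$ for all $g\le(1-\epsilon)g_1$, $\xi<1$ at $g=(1+\epsilon)g_1$, and $\xi<\epsilon$ at $g=\sqrt{g_1}$.

(ii) In 2D, $\limsup_{m\to\infty}(1-\xi)\le Ca^{-1}g^{2p-5/2}$ for $g\ge1$. For $p<5/4$, the infinite gas therefore returns to $\xi\to1$ as $n\to0$.

(iii) In 2D with $m$ fixed and odd, $\xi=1$ for all sufficiently large $g$. This holds for every $p>1$.

\medskip
Theorem 3 follows from the other two. Since $h=h_0(g_1/g)^\nu$ and $g_1\to0$ as $a\to0$, part (i) follows from Theorem 1(b). A ground state satisfies $hM\le E_0-E_M\le E_0-E_B$. With Theorem 2(a) this gives (ii). With Theorem 2(b) it gives $M<1$ at large $g$, which is (iii).

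We now prove Theorems 1 and 2. Let $\mathcal E_M$ be the lowest energy among functions that are antisymmetric in particles $M+1,\dots,N$, with no condition on the first $M$. We call those $M$ particles \emph{labeled}. Thus
\begin{equation}
\mathcal E_0=E_0,\qquad \mathcal E_M\le E_M,\qquad \mathcal E_N=E_B .
\end{equation}
We write $\psi$ for a normalized ground state of this problem and $\langle\cdot\rangle$ for its expectations. Two elementary facts will be used repeatedly. First, for a real Lipschitz function $F$ of the positions,
\begin{equation}
\langle F\psi,(H-\mathcal E_M)F\psi\rangle=\tfrac12\langle|\nabla F|^2\rangle . \label{gs}
\end{equation}
Second, a signed sum of permuted copies of a function has the same mean energy as that function, provided no two copies are nonzero at the same point.

\medskip\noindent\emph{1. The surroundings of a labeled particle.} For $t>0$, define a probability density $P_t$ and the kernel $w_t=|x|^{-1}-P_t*|x|^{-1}$ by
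\begin{align*}
\text{2D:}\quad&P_t=\frac{t}{2\pi(x^2+t^2)^{3/2}},&&w_t=\frac1{|x|}-\frac1{\sqrt{x^2+t^2}},\\
\text{3D:}\quad&P_t=\frac{e^{-x^2/t^2}}{(\pi t^2)^{3/2}},&&w_t=\frac{\operatorname{erfc}(|x|/t)}{|x|}.
\end{align*}
The kernel is positive and decreasing, with integral $\bar w_t=2\pi t$ in 2D and $\pi t^2$ in 3D. Comparison of Fourier coefficients gives
\begin{equation}
v-P_t*v=w_t^{\rm per}-\bar w_t/N, \label{split}
\end{equation}
where ``per'' denotes the sum over periods. Put $W_t=\sum_{j\ge2}w_t^{\rm per}(x_1-x_j)$, and let $\ell_i$ be the distance from $x_i$ to its nearest neighbor. Fix $\delta>0$ such that $w_1(3\delta)\ge2\bar w_1$.

\medskip\noindent\textbf{Lemma 1.} For $M\ge1$,
\begin{equation}
\langle W_t\rangle\le\bar w_t,\qquad \|\nabla_1\psi\|^2\le Cg^{2/(d+1)},\qquad {\rm Prob}(\ell_1\le3\delta)\le\tfrac12,\qquad {\rm Prob}(\ell_1\le2\delta)\le C/g . \label{L1}
\end{equation}

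\noindent\emph{Proof.} We use a quantum version of Lieb's argument for the separation of classical charges (see Ref.~\cite{Riesz}). Translate particle 1 by a random vector with law $P_t$. This preserves the symmetry class and the kinetic energy. By Eq.~(\ref{split}), it lowers the mean of $U$ by at least $W_t-\bar w_t$. Hence, as quadratic forms on this symmetry class,
\begin{equation}
H-\mathcal E_M\ge g\,(W_t-\bar w_t). \label{move}
\end{equation}
The expectation in $\psi$ gives the first bound. The third follows by Markov's inequality, since $W_1\ge w_1(\ell_1)$. For the fourth, apply Eqs.~(\ref{gs}) and (\ref{move}) with $t=1$ and $F=(3\delta-\ell_1)_+$. Since $|\nabla F|^2\le2$, we get $g\bar w_1\langle F^2\rangle\le1$.

For the second bound, use the trial functions $[P_t^{\rm per}(x_1-y)]^{1/2}\psi(y,x_2,\dots,x_N)$ and integrate their variational inequalities over $y$. The potential energy changes as before. The kinetic energy of particle 1 is replaced by that of the wave packet, which is at most $\frac12\|\nabla\sqrt{P_t}\|^2=Ct^{-2}$. Thus $\frac12\|\nabla_1\psi\|^2\le Ct^{-2}+g\bar w_t$. Take $t=g^{-1/(d+1)}$. \hfill$\square$

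\medskip\noindent\emph{2. The cost of removing a label.}

\medskip\noindent\textbf{Lemma 2.} For $1\le M\le N$, $\mathcal E_{M-1}-\mathcal E_M\le C$. Consequently,
\begin{equation}
\mathcal E_M\ge E_0-CM . \label{chain}
\end{equation}

\noindent\emph{Proof.} For $z\in\mathbb T$, let
\[
F_z=\Big[\min\big(3\delta,\min_{j\ge2}|x_j-z|\big)-|x_1-z|\Big]_+ .
\]
This function is symmetric in particles $2,\dots,N$. Where it is positive, particle 1 is strictly the closest to $z$. The copies of $F_z\psi$ obtained by exchanging particle 1 with an unlabeled particle therefore do not overlap, and we can include particle 1 in the antisymmetrization at no cost. By Eq.~(\ref{gs}),
\[
(\mathcal E_{M-1}-\mathcal E_M)\langle F_z^2\rangle\le\tfrac12\langle|\nabla F_z|^2\rangle .
\]
Integrate over $z$. The right side gives at most the volume $|B_{3\delta}|$ of a ball of radius $3\delta$. If $\ell_1>3\delta$ and $|x_1-z|<\delta$, then $F_z>\delta$. Lemma 1 thus gives $\int\langle F_z^2\rangle dz\ge\frac12\delta^2|B_\delta|$. The lemma follows with $C=2\cdot3^d/\delta^2$. \hfill$\square$

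\medskip
Since $E_M\ge\mathcal E_M$, Eq.~(\ref{chain}) proves Theorem 1(a). At high density we can find the sharp constant by putting particle 1 into a locally empty state near the Fermi surface.

\medskip\noindent\textbf{Lemma 3.} For every $\epsilon>0$, $\mathcal E_{M-1}-\mathcal E_M\le h_0+\epsilon$ for all $M\ge1$, once $g\le g_\epsilon$ and $m\ge m_\epsilon$.

\noindent\emph{Proof.} Fix $k>k_F$, and choose $\beta>1$ such that $2\kappa=1-\beta(k_F/k)^d>0$. Choose a real, smooth, compactly supported $\chi_1$ with $\int\chi_1^2=1$ and $\chi_1^2\le\beta w_1/\bar w_1$. Choose a smooth, compactly supported $\omega_1$ that equals 1 on a ball about the origin containing the support of $\chi_1$. For $t\ge1$, set $\chi(x)=t^{-d/2}\chi_1(x/t)$ and $\omega(x)=\omega_1(x/t)$. By scaling, $\chi^2\le\beta w_t/\bar w_t$. We take $m$ large compared with $t$. Constants in this proof may depend on $k$.

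For $z\in\mathbb T$ and $|q|\le k$, define
\[
u(x)=\chi(x-z)e^{iq\cdot(x-z)},\qquad \mathcal N_z=\sum_{j=1}^N\omega(x_j-z)^2,\qquad F_z=\theta(\mathcal N_z/L).
\]
Here $\theta$ decreases smoothly from 1 on $[0,1]$ to 0 on $[2,\infty)$. Since $|\nabla\mathcal N_z|^2\le C\mathcal N_z/t^2$, we have $|\nabla F_z|^2\le C/(Lt^2)$. Let
\[
\mathcal A=(N-M+1)^{-1/2}\Big(1-\sum_{j>M}\Pi_{1j}\Big),
\]
where $\Pi_{1j}$ exchanges particles 1 and $j$. This operator commutes with $H$ and $F_z$. Suppose that $\phi$ vanishes unless $x_1-z\in\operatorname{supp}\chi$. Where $\mathcal N_z\le2L$, at most $2L$ terms of $\mathcal A\phi$ are nonzero, so Cauchy-Schwarz gives
\begin{equation}
\|1_{\{\mathcal N_z\le2L\}}\mathcal A\phi\|^2\le2L\|\phi\|^2 . \label{A}
\end{equation}

Our trial functions for $\mathcal E_{M-1}$ are $\Psi=F_z\varphi$ with $\varphi=\mathcal A(u(x_1)\psi)$. They satisfy
\begin{align}
\langle\Psi,(H-\mathcal E_M)\Psi\rangle&={\rm Re}\,\langle\Psi,F_z(H-\mathcal E_M)\varphi\rangle+\tfrac12\big\||\nabla F_z|\varphi\big\|^2, \label{en}\\
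(H-\mathcal E_M)\varphi&=\tfrac12q^2\varphi+\mathcal A(\tilde u\psi)-\mathcal A(\nabla u\cdot\nabla_1\psi), \label{comm}
\end{align}
where $\tilde u=-\frac12(\nabla^2+q^2)u$ has norm at most $C/t$.

Let $\|\cdot\|_*^2$ denote the squared norm integrated over $z$ and averaged over $|q|\le k$. Let $o(1)$ denote terms that vanish as $g\to0$ at fixed $t$ and $L$, uniformly in $M$ and $m$. By Eq.~(\ref{A}), the last term of Eq.~(\ref{en}) averages to at most $C/t^2$. By Eqs.~(\ref{L1}) and (\ref{A}), $\|F_z\mathcal A(\nabla u\cdot\nabla_1\psi)\|_*=o(1)$.

Write $\psi_z=\psi|_{x_1=z}$. We have $\int\|\psi_{z+y}-\psi_z\|^2dz\le y^2\|\nabla_1\psi\|^2$, so the same two estimates let us replace $\psi$ by $\psi_z$ in the remaining terms. With $\Phi_z=(F_z\psi)|_{x_1=z}$ and fermionic creation operators $c^\dagger$, this gives
\[
\Psi=c^\dagger(u)\Phi_z+o(1),\qquad F_z\mathcal A(\tilde u\psi)=c^\dagger(\tilde u)\Phi_z+o(1)
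\]
in the norm $\|\cdot\|_*$. The second expression has norm at most $C/t+o(1)$, because $\|c^\dagger(\tilde u)\|=\|\tilde u\|$.

It remains to bound $\|\Psi\|_*$ from below. We use
\[
\|c^\dagger(u)\Phi_z\|^2=\|\Phi_z\|^2-\|c(u)\Phi_z\|^2,\qquad \int\frac{d^dq}{(2\pi)^d}\,c^\dagger(u)c(u)=\sum_{j>M}\chi(x_j-z)^2 .
\]
Since $|B_k|/(2\pi)^d=(k/k_F)^d$, Lemma 1 gives $\|c(u)\Phi_z\|_*^2\le\beta(k_F/k)^d$. Also $\mathcal N_{x_1}\le1+C_tW_t$, so Markov's inequality gives $\|\Phi_z\|_*^2\ge1-C_t/L$. Thus $\|\Psi\|_*^2\ge\kappa$ for large $L$ and small $g$. Averaging Eq.~(\ref{en}) now yields
\[
\mathcal E_{M-1}-\mathcal E_M\le k^2/2+C/t+o(1).
\]
Choose $k$ close to $k_F$, then $t$ large, then $L$ large, and finally $g$ small. \hfill$\square$

\medskip
Summing over $M$ gives $h_s\le h_0+\epsilon$. For the rest of Theorem 1(b), we compare with the free energies $E_M^{\rm free}$:
\begin{equation}
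E_M^{\rm free}-CgN\le E_M\le E_M^{\rm free}. \label{free}
\end{equation}
The upper bound holds because a determinant of plane waves has no direct energy and a nonpositive exchange energy. The lower bound is the usual smearing estimate \cite{LN}. By Eq.~(\ref{split}), $v\ge P_1*v-\bar w_1/N$, and $P_1*v$ is positive definite with $(P_1*v)(0)\le C$. Hence $U\ge-CN$.

As $m\to\infty$, $E_M^{\rm free}/N$ converges uniformly in $x=M/N$ to
\[
e_0(x)=\frac{d\,h_0}{d+2}\left[(1-x)^{1+2/d}+x^{1+2/d}\right].
\]
This function is uniformly convex, so Eq.~(\ref{free}) gives $|\xi-\xi_0(h)|^2\le Cg+o(1)$. It also gives $h_s\ge[e_0(0)-e_0(x)-Cg-o(1)]/x$ for fixed $x>0$. Since $e_0'(0)=-h_0$, Theorem 1 is proved.

\medskip\noindent\emph{3. Statistics costs energy only at defects.} From now on $d=2$. The picture is the familiar one that electrons in a crystal are effectively distinguishable \cite{Thouless}. To make it quantitative, we declare certain pair distances to be forbidden. Electrons that avoid these distances form rigid clusters and cannot change places.

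Fix $R_0>0$ and $R>2R_0+2$. Let $\mathcal F$ be the union of $[0,\delta]$ and a finite set of positive distances. We require that $\mathcal F$ contain $R$ and meet every subinterval of $[0,2R]$ of length $\epsilon_0$. For a configuration $X$ and a fixed $\tau>0$, define
\[
D_i=\min_{j\ne i}\operatorname{dist}\big(|x_i-x_j|,\mathcal F\big),\qquad K=\#\{i:D_i<\tau\}.
\]
Let $V$ be the area of the set of points with no electron within distance $R_0$. The quantities $K$ and $V$ count the defects.

\medskip\noindent\textbf{Lemma 4.} Suppose that $\epsilon_0$ is small enough, depending only on $\delta$ and $R$, and that $m$ is large. Then on all wave functions, with no symmetry imposed,
\begin{equation}
H\ge E_0-C\,(1+K+V). \label{defect}
\end{equation}
The constant depends only on $\delta$, $R$ and $\tau$.

\noindent\emph{Proof.} Put $\theta_i=\frac\pi2\min(D_i/\tau,1)$. For $S\subset\{1,\dots,N\}$, let
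\[
J_S=\prod_{i\in S}\cos\theta_i\prod_{i\notin S}\sin\theta_i .
\]
Then $\sum_SJ_S^2=1$ and $\sum_S|\nabla J_S|^2=\sum_i|\nabla\theta_i|^2\le CK$. Split each $J_S$ further into its restrictions to the connected components $\mathcal O$ of the open set $\{J_S>0\}$. These restrictions are Lipschitz, and the two sums are unchanged. By the IMS localization formula \cite{CFKS}, it suffices to prove Eq.~(\ref{defect}) for a function that vanishes outside one such $\mathcal O$.

Call the particles outside $S$ regular. Throughout $\mathcal O$ we have $|S|\le K$, and no distance involving a regular particle lies in $\mathcal F$. In particular, a regular particle is farther than $\delta$ from every other particle. Join two regular particles if their distance is less than $R$. Since $R\in\mathcal F$, this graph is the same throughout $\mathcal O$. We call its connected components clusters.

We first show that the number $n_c$ of clusters obeys, at every $X\in\mathcal O$,
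\begin{equation}
n_c\le1+C\,(|S|+V). \label{clusters}
\end{equation}
Clusters correspond to components of the union of open disks of radius $R/2$ around the regular particles. If $n_c\ge2$, each component has a boundary point $z$. This point is at distance $R/2$ from a member of the cluster, and the open disk of radius $R/2$ around $z$ contains no regular particle. If that disk contains a particle of $S$, the particle is within $R$ of the cluster. Otherwise the disk is empty. The unit disk around $z$ is then counted in $V$, and all its points are within $R$ of the cluster. Regular particles are $\delta$-separated, so any point is within $R$ of at most $C$ clusters. This proves Eq.~(\ref{clusters}).

Enlarge $S$ to $S'$ by adding two joined particles from each cluster, or the whole cluster if it is a single particle. We claim that the identity is the only permutation $\sigma$ that fixes every element of $S'$ and maps a point of $\mathcal O$ into $\mathcal O$.

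Given such a $\sigma$, there is a path in $\mathcal O$ along which each particle $i$ moves from $x_i$ to $x_{\sigma(i)}$. Suppose that $i$ and $j$ are joined and both fixed by $\sigma$, and that $l\ne i$ is joined to $j$. Along the path, the three sides of the triangle $ijl$ stay in $(\delta,2R)$ and avoid $\mathcal F$. Each therefore varies by at most $\epsilon_0$. Regard the difference vectors as complex numbers and set
\[
\zeta=\frac{x_l-x_j}{x_i-x_j}.
\]
Both $|\zeta|^2$ and $|\zeta-1|^2$ vary by at most $C\epsilon_0$, and hence so do ${\rm Re}\,\zeta$ and $({\rm Im}\,\zeta)^2$. By continuity, ${\rm Im}\,\zeta$ varies by at most $C\sqrt{\epsilon_0}$. Particles $i$ and $j$ return to their starting points, so $|x_{\sigma(l)}-x_l|\le C\sqrt{\epsilon_0}$. For small $\epsilon_0$ this is less than $\delta$, which forces $\sigma(l)=l$. Repeating the argument with the pair $j,l$, and so on through every cluster, proves the claim.

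The images of $\mathcal O$ under permutations of the particles outside $S'$ are therefore disjoint. A function that vanishes outside $\mathcal O$ can be antisymmetrized in those particles at no cost. Its mean energy is thus at least $\mathcal E_{|S'|}$, and Lemma 2 gives
\[
\mathcal E_{|S'|}\ge E_0-C\,(|S|+2n_c).
\]
Equation (\ref{clusters}) completes the proof. \hfill$\square$

\medskip\noindent\emph{4. Counting the defects.} Let $G_\alpha(x)=e^{-\pi\alpha x^2}$, and let $\Lambda^*$ be the reciprocal lattice. We use the following result of Ref.~\cite{OAI1} (the normalized Gaussian theorem in its Sec.~2, with the conversion stated directly after it).

\begin{quote}
For every $\alpha>0$ there is a real radial Schwartz function $f_\alpha$ with $f_\alpha\le G_\alpha$ and $\hat f_\alpha\ge0$, such that $f_\alpha=G_\alpha$ on $\Lambda\setminus\{0\}$ and $\hat f_\alpha=0$ on $\Lambda^*\setminus\{0\}$. For $\alpha\ge1$, $f_\alpha$ is an entire function of $x^2$.
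\end{quote}

The first sentence is also Theorem 1.2 of Ref.~\cite{OAI2}. The method of using such functions is due to Cohn, Elkies and Kumar \cite{CE,CK}, and the passage to Coulomb energies through Gaussians is due to Petrache and Serfaty \cite{PS}. Muratov and Simon have announced a related classical defect estimate, based on Voronoi cells \cite{MS}, which we do not use.

Write $Q_\alpha(|x|)=G_\alpha(x)-f_\alpha(x)\ge0$ and $\rho_k=\sum_je^{ik\cdot x_j}$. Poisson summation, applied on $\mathbb T$ and on $\Lambda$, gives
\begin{align}
Y_\alpha(X)&\equiv{\sum_{i,j,\gamma}}'G_\alpha(x_i-x_j+\gamma)-N\sum_{\lambda\in\Lambda\setminus\{0\}}G_\alpha(\lambda)\nonumber\\
&={\sum_{i,j,\gamma}}'Q_\alpha(|x_i-x_j+\gamma|)+\frac1N\sum_{k\ne0}\hat f_\alpha(k)|\rho_k|^2\ \ge0 . \label{LP}
\end{align}
Here $\gamma$ runs over $m\Lambda$, and the prime omits the terms with $i=j$ and $\gamma=0$. Let $U_\triangle$ be the value of $U$ on the lattice. The identity $1/|x|=\int_0^\infty G_\alpha(x)\alpha^{-1/2}d\alpha$ gives
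\begin{equation}
U-U_\triangle=\frac12\int_0^\infty Y_\alpha\,\alpha^{-1/2}d\alpha . \label{mix}
\end{equation}

Fix $\alpha\in[1,2]$ for the moment. We show that $Y_\alpha$ controls both kinds of defects.

For the voids, differentiate $\sum_{\Lambda}f_\alpha(s\lambda)=s^{-2}\sum_{\Lambda^*}\hat f_\alpha(k/s)$ at $s=1$. The nonnegative functions $G_\alpha-f_\alpha$ and $\hat f_\alpha$ have vanishing gradients at their zeros, so
\[
2\hat f_\alpha(0)=-\sum_{\lambda\in\Lambda}\lambda\cdot\nabla G_\alpha(\lambda)>0 .
\]
Choose a nonzero real Schwartz function $\phi$ with such small Fourier support that $\hat f_\alpha\ge\hat f_\alpha(0)/2$ on the Fourier support of $\phi^2$. For large $R_0$, the function $(R_0^2-x^2)\phi(x)^2$ has positive integral. Divide by that integral and call the result $\eta$. Then $\eta\le0$ outside radius $R_0$, and $|\hat\eta|^2\le C_\alpha\hat f_\alpha$. At every point $z$ counted in $V$ we have $\sum_j\eta^{\rm per}(z-x_j)\le0$. Parseval's identity therefore gives
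\begin{equation}
V\le\int_{\mathbb T}\Big(\sum_j\eta^{\rm per}(z-x_j)-1\Big)^2dz=\frac1N\sum_{k\ne0}|\hat\eta(k)|^2|\rho_k|^2\le C_\alpha Y_\alpha . \label{V}
\end{equation}

For the forbidden distances, note that $Q_\alpha$ is analytic. It is not identically zero, because $\hat f_\alpha$ has zeros and $\hat G_\alpha$ has none. Its zeros are therefore isolated. We can choose $R$ and the other isolated points of $\mathcal F$ away from these zeros, as finely spaced as Lemma 4 requires. Then we choose $\tau\le\delta$ so that $Q_\alpha\ge c_\alpha>0$ within distance $\tau$ of each of these points. Equation (\ref{LP}) gives
\begin{equation}
K\le\#\{i:\ell_i\le2\delta\}+C_\alpha Y_\alpha . \label{K}
\end{equation}

Now take the expectation of Eq.~(\ref{defect}) in the bosonic ground state. This is the case $M=N$, so Lemma 1 applies to every particle. With Eqs.~(\ref{V}) and (\ref{K}), we obtain
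\begin{equation}
E_0-E_B\le C_\alpha\big(1+N/g+\langle Y_\alpha\rangle\big),\qquad m\ge m_\alpha . \label{alpha}
\end{equation}
The constants $C_\alpha$ and $m_\alpha$ are finite for each $\alpha\in[1,2]$. They are therefore bounded on some fixed set of $\alpha$ of positive outer measure. By Eq.~(\ref{mix}) and the nonnegativity of $Y_\alpha$, the infimum of $\langle Y_\alpha\rangle$ over this set is at most $C\langle U-U_\triangle\rangle$. Hence
\begin{equation}
E_0-E_B\le C\big(1+N/g+\langle U-U_\triangle\rangle\big). \label{almost}
\end{equation}

To bound the last term, use a product of radial wave packets of radius $g^{-1/4}/10$ centered on the lattice sites. Its kinetic energy is $CN\sqrt g$. In the Taylor expansion of $U$, the linear terms average to zero. The second derivatives of $v$ are bounded by $C|x|^{-3}$ uniformly in $m$, as follows by scaling from the torus with $m=1$. This bound is summable over $\Lambda\setminus\{0\}$, so the mean of $U$ exceeds $U_\triangle$ by at most $CNg^{-1/2}$. Thus, for $g\ge1$,
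\begin{equation}
g\langle U\rangle\le E_B\le gU_\triangle+CN\sqrt g . \label{trial}
\end{equation}
Equations (\ref{almost}) and (\ref{trial}) prove Theorem 2(a).

\medskip\noindent\emph{5. A fixed cell.} Let $m$ be odd, and let constants depend on $m$. By Eqs.~(\ref{LP}) and (\ref{mix}), every minimizer of $U$ has $Q_1(|x_i-x_j+\gamma|)=0$ for all $i\ne j$ and all $\gamma$. The zeros of $Q_1$ are isolated, and a point is determined by its distances to three noncollinear periods. Each $x_i-x_j$ can therefore take only finitely many values. The set $\mathcal M$ of minimizers is thus a finite union of disjoint orbits under rigid translation.

A permutation that maps one of these orbits to itself acts as a translation on $N$ distinct points. All its cycles then have the same length, which divides the odd number $N$, so the permutation is even. We can therefore assign signs to the orbits in such a way that odd permutations reverse the sign and even permutations preserve it.

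Let $\varrho(X)$ be the distance from $X$ to $\mathcal M$. Choose $s>0$ so that the $4s$-neighborhoods of the orbits are disjoint. By Eq.~(\ref{trial}), $gU-E_B\ge cg$ on $\{\varrho\ge s\}$ for large $g$. We use Agmon's argument \cite{Agmon} for the bosonic ground state $\psi$. With $F=e^{\mu\sqrt g\,(\varrho-s)_+}-1$, Eq.~(\ref{gs}) gives
\[
c\,\langle F^2\rangle\le\tfrac12\mu^2\langle(F+1)^2\rangle .
\]
For small $\mu$ this implies $\langle F^2\rangle\le C$, and so ${\rm Prob}(\varrho\ge2s)\le Ce^{-c\sqrt g}$.

Finally, multiply $\psi$ by a cutoff in $\varrho$ that falls linearly from 1 at $2s$ to 0 at $3s$, and by the sign of the nearest orbit. The result is antisymmetric. By Eq.~(\ref{gs}), its energy exceeds $E_B$ by at most $Ce^{-c\sqrt g}$. This proves Theorem 2(b).

\textit{Discussion and Conclusion -} Reentrant spin polarization is a property of the exact 2D electron gas and does not require a Bloch transition. In Hartree units, Eq.~(\ref{main}) says that the ground state energy per electron of the infinite gas is independent of polarization and statistics up to $O(r_s^{-5/2})$. The gas therefore becomes easy to polarize whatever the signs of its exchange couplings. A splitting of order $r_s^{-5/2}$ suffices to reach $\xi\ge1/2$, where free electrons would have $\xi_0=O(r_s^{-1/2})$.

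The exponent $p_c=2/d$ of Ref.~\cite{VDS} is the exact threshold in the following sense. For $p>p_c$, every path is fully polarized at high density. For $p<p_c$, Theorem 1 shows that $\xi\to0$ as $n\to\infty$ and that $\xi=1$ at sufficiently low density. For $p=p_c$ and $a<h_0$, the high-density limit is $\xi_0(a)<1$. Thus, among 2D paths with small prefactor and $p<5/4$, the magnetization tends to 1 at both ends of the density range and drops in between if and only if $p>1$. The linear path, which is the analog for electrons of the experiment \cite{Hossain}, still tends to full polarization at low density for every prefactor. Our results also contain the conditional prediction of Ref.~\cite{VDS}. If the zero-field energy density is minimized at $\xi=1$ below some density, then any field gives $\xi=1$ there in the infinite system. Theorem 3(i) then yields reentrance for all $p>p_c$ and small $a$, in both 2D and 3D.

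Several points remain open. In the infinite 2D gas we prove that the minority fraction tends to zero, but not that it vanishes at a finite density. The restriction $p<5/4$ comes from our count of defects and is probably not optimal. By Lemma 4, a defect fraction $O(r_s^{-y})$ would extend the range to $p<1+y/2$, and the exponentially small fraction expected in a Wigner crystal would cover all $p>1$. In 3D we have no substitute for Eq.~(\ref{LP}), so the low-density return remains conditional there. Finally, we do not count the transitions or determine their order. Excluding all additional crossings for $p\le p_c$ would require $h_s$ to be nonincreasing in $r_s$, which follows neither from our bounds nor from the existence of a Bloch transition alone.

\end{document}
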